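\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\const}{const}

\begin{document}

\title{Recognising curves of the same type by untangling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Souto and Vo that, on a fixed surface, one can decide in polynomial time whether two closed curves differ by a mapping class.
\end{abstract}

\maketitle

\section{Introduction}

Whitehead \cite{Whitehead} showed how to decide whether two elements of a free group lie in the same orbit of the automorphism group, and Levitt and Vogtmann \cite{LV} did the same for surface groups. Both algorithms end with a search through a set which may a priori be exponentially large. For surface groups, Souto and Vo \cite{SV} proved that polynomial time suffices:

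\begin{theorem}[Souto--Vo]\label{thm-aut}
Let $\Sigma$ be a closed connected orientable surface of genus $g\ge2$. Given $\gamma,\eta\in\pi_1(\Sigma,*)$, one can in polynomial time either find $\phi\in\Aut(\pi_1(\Sigma,*))$ with $\phi(\gamma)=\eta$ or conclude that there is none.
\end{theorem}

As in \cite{SV}, the surface is fixed, $\gamma$ and $\eta$ are given as words in a finite generating set, and time is measured against the length of these words.

Theorem \ref{thm-aut} follows from a topological statement. The full mapping class group $\Map^\pm(\Sigma)=\Homeo(\Sigma)/\Homeo_0(\Sigma)$ acts on free homotopy classes of closed curves, and curves in the same orbit are said to be of the \emph{same type}. The purpose of this note is to give a simpler proof of the main result of \cite{SV}:

\begin{theorem}[Souto--Vo]\label{thm-main}
Let $\Sigma$ be a compact connected orientable surface of genus $g\ge2$ with $b\ge0$ boundary components. Given $\gamma,\eta\in\pi_1(\Sigma,*)$, one can decide in polynomial time whether they are of the same type and, if they are, find $\phi\in\Map^\pm(\Sigma)$ with $\phi(\gamma)=\eta$.
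\end{theorem}

Like Souto and Vo, who in turn build on work of Kudlinska \cite{Kudlinska}, we test a list of candidates, and we keep the list short by using that mapping classes preserve intersection numbers. Their list contains \emph{every} solution $\phi$, which is possible only if the curves fill. They therefore begin by computing the subsurfaces filled by $\gamma$ and $\eta$ and constructing maps between them. They then enumerate pants decompositions, bound the twisting by an inequality of Ivanov, and deal separately with simple curves, proper powers and the center of the mapping class group.

We ask only that the list contain \emph{one} solution, and then none of these steps is needed. Fix a graph $G$ which cuts $\Sigma$ into a polygon, and let $\rho$ be the dual rose. The proof consists of two observations:
\begin{itemize}
\item If $\gamma,\eta\neq1$ are of the same type, then some homeomorphism $f$ sending $\gamma$ to $\eta$ satisfies $|f(\rho)\cap G|\le\const\cdot|\gamma|\cdot|\eta|$, where $|\gamma|$ and $|\eta|$ are the word lengths.
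\item The mapping classes having a representative $f$ with $|f(\rho)\cap G|\le R$ can be listed in time polynomial in $R$.
\end{itemize}
For the first one, we take any solution and untangle it in the complement of the curve. This is an existence argument, which the algorithm never has to carry out. Apart from their lengths, the algorithm uses $\gamma$ and $\eta$ only in conjugacy tests.

\begin{remark}
The untangling is done by Lemma \ref{lem-untangle}, which is due, with a much better constant, to Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW}. Since any constant will do here, we can include a short proof. As they do, we cut along curves with few crossings, and we find such curves by a standard surgery (compare \cite{Thomassen}). The second observation is a variant of the classical polynomial count of simple curves, see \cite{BS}.
\end{remark}

In section \ref{sec-prelim} we fix notation and prove two lemmas about crossings. Section \ref{sec-routines} describes the two routines used by the algorithm, and the theorems are proved in section \ref{sec-algorithm}.

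\section{Preliminaries}\label{sec-prelim}

Throughout, $\Sigma$ is as in Theorem \ref{thm-main} and carries a fixed hyperbolic metric with geodesic boundary.

\subsection{Terminology}
Curves, graphs and homeomorphisms are piecewise smooth. Curves are oriented; for unoriented curves, run the algorithm on both $\eta$ and $\eta^{-1}$. Curves and graphs are in \emph{general position} if they meet only in finitely many transverse double points, away from their vertices and from $\partial\Sigma$. An \emph{arc system} is a finite union of disjoint properly embedded arcs. We specify a mapping class by an automorphism of $\pi_1(\Sigma,*)$ which it induces. We write $\const$ for constants which depend only on $\Sigma$, its metric, and the two graphs chosen next.

\subsection{A polygon and its dual rose}
If $b=0$, let $G$ be the union of a chain of $2g$ simple closed curves: consecutive curves cross once and the others are disjoint. If $b>0$, let $G$ be a system of $2g+b-1$ arcs which cuts $\Sigma$ into a disk. We call these curves or arcs the \emph{members} of $G$, and view $G$ as a graph whose vertices are the double points or the endpoints. Let $e_1,\dots,e_m$ be its edges. In both cases, cutting $\Sigma$ along $G$ gives a polygon $D$. It has $2m$ sides which are glued in pairs and, if $b>0$, another $2m$ sides in $\partial\Sigma$.

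Put the base point $*$ in the interior of $D$ and let $\rho=s_1\cup\dots\cup s_m$ be the dual rose: the \emph{petals} $s_i$ are simple loops meeting only at $*$, and $s_i$ crosses $G$ once, through $e_i$. In particular no petal is null-homotopic. Since there are only countably many closed geodesics, we may take $\rho$ to be a finite union of geodesic segments, none of which lies on a closed geodesic.

The crossings of a loop at $*$ with $G$ spell a word in the $s_i^{\pm1}$ which represents it, and every word is spelled by some loop. We use the $s_i$ as generators, since rewriting the input costs only linear time. The word length $|\gamma|$ is then the least number of times that a loop representing $\gamma$ crosses $G$.

We need two standard facts about geodesics. Let $G'$ be the image of $G$ under a homeomorphism of $\Sigma$.
\begin{itemize}
\item[(F1)] Some isotopy of $\Sigma$ makes all members of $G'$ geodesic.
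\item[(F2)] If the members of $G'$ are geodesic, then a closed geodesic crosses each of them no more often than any freely homotopic curve does. Here a closed geodesic running along a member or along $\partial\Sigma$ is first pushed slightly to one side.
\end{itemize}
For (F1), consider systems of essential simple closed curves and arcs whose members are pairwise non-isotopic and pairwise in minimal position, with no three meeting pairwise. By \cite[Lemma 2.9]{FM}, two such systems which are isotopic member by member, relative to $\partial\Sigma$, differ by an isotopy of $\Sigma$. This applies to the members of $G'$ and their geodesic representatives, where arcs keep their endpoints. For (F2), note that a lift of the closed geodesic to the universal cover crosses only those lifts of members which separate its two ends, and crosses each of them once.

It follows that a single representative of $\gamma$ can be short with respect to two graphs, no matter how often these cross each other:

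\begin{lemma}\label{lem-geodesic}
Let $\gamma,\eta\in\pi_1(\Sigma,*)$ be non-trivial and let $\phi\in\Map^\pm(\Sigma)$ satisfy $\phi(\gamma)=\eta$. There are a representative $f$ of $\phi$ and a closed curve $K\subset\Sigma\setminus\partial\Sigma$ freely homotopic to $\gamma$ such that $K$, $\rho$ and $G'=f^{-1}(G)$ are in general position and
$$|K\cap G'|\le|\eta|,\qquad |K\cap\rho|\le\const\cdot|\gamma|.$$
\end{lemma}

\begin{proof}
By (F1) we can choose $f$ so that the members of $G'$ are geodesic. Let $K$ be the closed geodesic homotopic to $\gamma$, and count crossings with multiplicity. Some loop representing $\eta$ crosses $G$ exactly $|\eta|$ times. Its image under $f^{-1}$ is freely homotopic to $K$, so (F2) gives the first bound.

Since $K$ has length at most $\const\cdot|\gamma|$, we can divide it into at most $\const\cdot|\gamma|$ segments shorter than half the systole of $\Sigma$. Divide $\rho$ into a fixed number of geodesic segments with the same property. A segment of $K$ meets a segment of $\rho$ at most once, since otherwise they would form a null-homotopic loop, which would lift to a geodesic bigon. This gives the second bound.

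All these crossings are transverse. Hence both bounds survive the push in (F2), and a further small perturbation of $K$ and $f$ which achieves general position.
\end{proof}

\subsection{Untangling two arc systems}

\begin{lemma}\label{lem-untangle}
Let $F$ be a compact connected orientable surface of genus $p$ with $q\ge1$ boundary components. Let $A$ and $B$ be arc systems in $F$ with $k$ and $l$ arcs respectively and without common endpoints. There is a homeomorphism $h$ of $F$, equal to the identity on $\partial F$, such that $h(A)$ is transverse to $B$ and
$$|h(A)\cap B|\le4^{3p+q-1}\cdot kl.$$
\end{lemma}

\begin{proof}
We argue by induction on $3p+q-1$. If this number is $0$, identify $F$ with a round disk. There are homeomorphisms $h_A$ and $h_B$, equal to the identity on $\partial F$, which turn the arcs of $A$ and of $B$ respectively into straight segments. Two such segments cross at most once, so $h=h_B^{-1}\circ h_A$ works.

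Suppose that $F$ is not a disk. If $p>0$, a \emph{cut} is a non-separating simple closed curve in the interior of $F$. If $p=0$, fix points $x,y\notin A\cup B$ on different boundary components, and let a \emph{cut} be a properly embedded arc from $x$ to $y$. By the classification of surfaces, any two cuts differ by a homeomorphism equal to the identity on $\partial F$, see \cite[Section 1.3]{FM}.

Let $\alpha$ be a cut transverse to $A$ with as few crossings as possible. We claim that it meets each arc of $A$ at most once. If not, let $t$ be a segment of an arc of $A$ between two consecutive crossings. If $\alpha$ is an arc, then replacing its part between the ends of $t$ by $t$ gives a new cut. If $\alpha$ is closed, then $\alpha\cup t$ contains two simple closed curves through $t$, whose sum modulo $2$ is $\alpha$. A closed curve crossing $\alpha$ once crosses one of them an odd number of times, and that one is a new cut. In either case we can push the new cut off $t$ so that it has at most one crossing in place of the two at the ends of $t$. This contradicts minimality.

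In the same way, some cut $\beta$ meets each arc of $B$ at most once. Let $h_1$ be a homeomorphism, equal to the identity on $\partial F$, with $h_1(\alpha)=\beta$. After sliding slightly along $\beta$, we may assume that $h_1(A)$ and $B$ meet $\beta$ in different points. Now cut $F$ along $\beta$. The result is connected, and $(p,q)$ has become $(p-1,q+2)$ or $(0,q-1)$, so $3p+q-1$ has dropped by one. The systems $h_1(A)$ and $B$ have become arc systems with at most $2k$ and $2l$ arcs and without common endpoints. The homeomorphism $h_2$ provided by induction is the identity on the boundary and thus descends to $F$. For $h=h_2\circ h_1$ we get
$$|h(A)\cap B|\le4^{3p+q-2}\cdot2k\cdot2l,$$
as required.
\end{proof}

\section{Two polynomial time routines}\label{sec-routines}

\subsection*{(R1) Test conjugacy}
In a fixed hyperbolic group, such as $\pi_1(\Sigma,*)$, one can decide in polynomial time whether two words represent conjugate elements and, if so, find a conjugating element \cite{EH,BH}.

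\subsection*{(R2) List the short homeomorphisms}
Call a homeomorphism $f$ of $\Sigma$ \emph{$R$-short} if it fixes $*$, the graphs $f(\rho)$ and $G$ are in general position, and $|f(\rho)\cap G|\le R$.

\begin{lemma}\label{lem-list}
In time polynomial in $R$ one can compute a list $\CC_R$ of automorphisms of $\pi_1(\Sigma,*)$, all induced by homeomorphisms, which contains $f_*$ for every $R$-short $f$.
\end{lemma}

\begin{proof}
Let $f$ be $R$-short. Every petal of $f(\rho)$ crosses $G$, because it is not null-homotopic. In $D$ we therefore see $2m$ \emph{legs} joining $*$ to $\partial D$, one for each half-petal of $\rho$, and at most $R$ disjoint \emph{chords}. If a chord has both ends on one side of $D$, with no other endpoint between them, we push it across that side. This removes two crossings without changing $f_*$, so we may assume that there is no such chord.

Walk once around $\partial D$, starting at a fixed corner. Write the name of each corner when you pass it and, at the end of each leg, the name of its half-petal. Write an opening bracket at the first end of each chord and a closing bracket at the second. Since the chords are disjoint, they correspond to matching pairs of brackets, and the resulting string determines the labelled rose $f(\rho)$ up to an isotopy fixing $*$. The string contains at most $6m$ names. By our assumption, no opening bracket is directly followed by a closing one. Each name is thus followed by $i$ closing and then $j$ opening brackets, for some $0\le i,j\le R$. There are at most $\const\cdot(R+1)^{12m}$ strings of this shape.

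Run through all these strings. For each of them, try to draw the legs and chords it prescribes without crossings, to glue the sides of $D$, and to follow the strands. Discard the string unless this produces an embedding $u$ of $\rho$ into the interior of $\Sigma$ which agrees with the names of the legs. Such an embedding extends to a homeomorphism of $\Sigma$ if and only if
\begin{itemize}
\item[(a)] it preserves or reverses the cyclic order of the half-petals at $*$, and
\item[(b)] every complementary region of $u(\rho)$ is a disk if $b=0$, and an annulus containing a component of $\partial\Sigma$ if $b>0$.
\end{itemize}
Indeed, these conditions are necessary because $\rho$ itself satisfies (b). Conversely, (a) allows us to extend $u$ over a regular neighborhood of $\rho$, and (b) over the remaining disks or annuli.

Condition (a) can be read off the string. For (b), assemble the regions from the $O(R)$ pieces of $D$, and compute their Euler characteristics and boundary components. If both conditions hold, add to $\CC_R$ the automorphism which sends each $s_i$ to the word spelled by $u(s_i)$. Each string is processed in time polynomial in $R$, and the string of $f$ yields $f_*$.
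\end{proof}

\section{The algorithm}\label{sec-algorithm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The trivial element is recognised by (R1) and is the only element of its type, so we assume that $\gamma,\eta\ne1$.

\subsection*{Step 1: If there is a solution, there is a short one}
We claim that there is an integer $C$, independent of $\gamma$ and $\eta$, with the following property:
\begin{quote}
\emph{If $\gamma$ and $\eta$ are of the same type, then some $(C\cdot|\gamma|\cdot|\eta|)$-short homeomorphism sends $\gamma$ to a conjugate of $\eta$.}
\end{quote}
Suppose that $\phi(\gamma)=\eta$, and let $f$, $K$ and $G'=f^{-1}(G)$ be as in Lemma \ref{lem-geodesic}. Let $N$ be the disjoint union of a regular neighborhood $N_0$ of $K$, a disk around $*$ and, if $b=0$, a disk around each of the $2g-1$ vertices of $G'$. Take $N$ so thin that it misses $\rho\cap G'$, and meets $\rho\cup G'$ only in a star in each disk and in a short arc at each crossing with $K$. Then $\rho$ and $G'$ meet the surface $S=\overline{\Sigma\setminus N}$ in arc systems without common endpoints, consisting respectively of
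$$m+|K\cap\rho|\le\const\cdot|\gamma|\qquad\text{and}\qquad m+|K\cap G'|\le\const\cdot|\eta|$$
arcs.

Each component $F$ of $S$ has non-empty boundary and genus at most $g$. It shares at most $g+1$ circles with the connected surface $N_0$, because cutting along all but one of these circles leaves $\Sigma$ connected. Counting also the disks of $N$ and the components of $\partial\Sigma$, we see that $F$ has at most $3g+b+1$ boundary components. Apply Lemma \ref{lem-untangle} to every component of $S$, and extend by the identity over $N$. We obtain a homeomorphism $h$ of $\Sigma$ such that $h(\rho)$ and $G'$ are in general position and
$$|h(\rho)\cap G'|\le4^{6g+b}\cdot(m+|K\cap\rho|)\cdot(m+|K\cap G'|)\le C\cdot|\gamma|\cdot|\eta|.$$

Consider $f\circ h$. Since $h$ fixes $K$ pointwise, $(f\circ h)(K)=f(K)$ is freely homotopic to $\eta$. Moreover
$$|(f\circ h)(\rho)\cap G|=|h(\rho)\cap G'|\le C\cdot|\gamma|\cdot|\eta|.$$
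Finally, $(f\circ h)(*)$ lies in the interior of $D$. An isotopy supported there moves it to $*$ without changing the crossings with $G$. This proves the claim.

\subsection*{Step 2: Try all short homeomorphisms}
Let $L$ be the length of the longer input word and set $R=CL^2$. Compute $\CC_R$ by (R2), and use (R1) to test for each $\psi\in\CC_R$ whether $\psi(\gamma)$ is conjugate to $\eta$. The number of tests and the lengths of the words involved are polynomial in $L$, and so is the total running time. If some $\psi$ passes the test, output it: it is induced by a homeomorphism, whose mapping class sends $\gamma$ to $\eta$. If none does, then by Step 1 the curves are not of the same type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-aut}]
By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.1]{FM}, every automorphism of the fundamental group of the closed surface $\Sigma$ is, up to conjugation, induced by a homeomorphism. So if $\gamma$ and $\eta$ are not of the same type, no automorphism sends one to the other. If they are, the algorithm above finds an automorphism $\psi$ and, through (R1), an element $w$ with $w\psi(\gamma)w^{-1}=\eta$. Output the automorphism $x\mapsto w\psi(x)w^{-1}$.
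\end{proof}

\begin{remark}
If $\gamma$ fills, then the complementary regions of $K$ are disks and annuli around boundary components, and the map $h$ of Step 1 is isotopic to the identity. In this case $\CC_R$ represents every $\phi$ with $\phi(\gamma)=\eta$, so we also recover the complete list of solutions obtained in \cite{SV}.
\end{remark}

\begin{remark}
The running time is bounded by a polynomial of degree $24m+O(1)$, which is linear in $g$ and $b$. We have not tried to match the degree $18g+6b-14$ of the variant sketched in \cite[Section 5]{SV} for primitive filling curves.
\end{remark}

\end{document}
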